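\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\lt}{\widetilde{\lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nr}{\mathcal{N}}

\title{A short proof of the Lipschitz estimate in the Hurst parameter\\
for first passage times of fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing a fractional noise by a Brownian one changes the law of first passage
times. For one-dimensional elliptic stochastic differential equations, Richard
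and Talay showed by Malliavin calculus that the Laplace transform of such a time
changes by $O(|H-\frac12|)$, with explicit decay in the Laplace parameter
$\lambda$ and in the distance to the threshold.

We give a short proof of their theorem which uses only the classical It\^o
formula. The proof yields a smaller bound. It also applies to all
$H\in(0,1)$ and $\lambda>0$, whereas the original statement requires
$H>\frac14$ and $\lambda$ larger than the Lipschitz constant of the transformed
drift.
\end{abstract}

\tableofcontents

\section{Introduction}

A diffusion driven by Brownian motion is a convenient model for the time at
which a random quantity reaches a threshold, because the Laplace transform of
that time solves an ordinary differential equation. When the data show memory,
a fractional Brownian motion $B^H$ with Hurst parameter $H\neq\frac12$ may be a
more faithful noise, but this equation is then lost. One would like to know the
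cost of keeping the Brownian model when $H$ is close to $\frac12$.

Little is explicit even for $B^H$ itself. Molchan~\cite{Molchan} found the tail
exponent of its first passage time, Decreusefond and Nualart~\cite{DN} bounded
the Laplace transform of a power of that time, and Delorme and Wiese~\cite{DW}
derived a formal expansion in $H-\frac12$ for the law of the maximum. Bisewski,
D\k{e}bicki and Rolski~\cite{BDR} computed rigorously the derivatives at
$H=\frac12$ of the expected maximum and of related functionals.

For solutions $X^H$ of stochastic differential equations, Richard and
Talay~\cite[Theorem~5.2]{RT} proved that the error on the Laplace transform is
at most of order $|H-\frac12|$. An earlier estimate, with a H\"older rate, is
surveyed in~\cite{RT2}. Their proof, the only one we know of, starts from an
It\^o--Skorokhod formula for drifted fractional Brownian motions. Since a
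stopped Skorokhod integral need not be centred, they go on to estimate its
supremum by means of Meyer's inequalities, the Garsia--Rodemich--Rumsey lemma and
a long series of bounds on singular kernels. The purpose of this paper is to
prove their theorem without these tools.

\paragraph{Why is the classical It\^o formula enough?}
After a change of variable the noise is additive, and the solution is a
process $Y^H$ equal to $B^H$ plus a drift. Construct $B^H$ from a Brownian
motion $\BB$ in a non-anticipating way, and set $\Delta=B^H-\BB$. This
difference is of order $|H-\frac12|$. The process $Y^H-\Delta$ is an It\^o
process, and the first passage time of $Y^H$ is a stopping time of the Brownian
filtration. We can therefore apply It\^o's formula to $Y^H-\Delta$ and stop at
that time, or earlier if $\Delta$ becomes large. The stochastic integral is
centred, and each remaining error carries a factor $|\Delta|$. No integral with
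respect to $B^H$ appears.

Several ingredients come from earlier work. We keep from~\cite{RT} the Lamperti
transform and the use of the Brownian Laplace transform as a test function.
Comparing the exit times of two nearby diffusions by applying It\^o's formula to
the solution of a boundary value problem goes back at least to
Dokuchaev~\cite{Dok1,Dok2}; see Bouchard, Geiss and Gobet~\cite{BGG} for related
estimates for It\^o processes. Subtracting a small corrector to recover a
martingale is a familiar device in limit theorems~\cite{Gordin}. The coupling is
that of Mandelbrot and Van Ness~\cite{MVN}. It is used to study the dependence
on $H$ in~\cite{BDR} and by Haress and Richard~\cite{HR}, and both papers contain
variance bounds like~\eqref{eq:increments} below. Our contribution is the
stability estimate of Proposition~\ref{prop:stability} and its application to
this problem. The auxiliary estimates are all proved here.

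\paragraph{Organization of the paper.}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:prelim}
introduces the Lamperti process and the coupling. The main estimate is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} discusses the scope of
the method. Two brief appendices construct the test function and make the decay
of the bound explicit.

\paragraph{Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and
$U^*_t:=\sup_{0\le s\le t}|U_s|$ for a process $U$. By convention,
$\inf\emptyset=\infty$ and $e^{-\infty}=0$. Constants denoted by $C_H$ depend only
on $H$ and on the numbers $\mu$, $L$ of~\eqref{eq:constants}. They are bounded
for $H$ in compact subsets of $(0,1)$, and are not the same at each occurrence.
In particular, they depend neither on $\lambda$ nor on the initial condition.

\section{Main results}\label{sec:main}

For $H\in(0,1)$, let $B^H$ be a fractional Brownian motion, that is, a
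continuous centred Gaussian process with $B^H_0=0$ and
$\|B^H_t-B^H_s\|_2=|t-s|^H$. The hypotheses on the coefficients are those
of~\cite{RT}:
\begin{itemize}
\item[(H1)] $b\in\mathcal C^1_b(\R)$ and $\sigma\in\mathcal C^2_b(\R)$;
\item[(H2)] $\inf_{x\in\R}|\sigma(x)|>0$.
\end{itemize}
For $x_0<1$, consider
\begin{equation}\label{eq:sde}
X^H_t=x_0+\int_0^t b(X^H_s)\,ds+\int_0^t\sigma(X^H_s)\circ dB^H_s,
\qquad \tau^H:=\inf\{t\ge0:X^H_t=1\}.
\end{equation}
The meaning of this equation is recalled in Subsection~\ref{subsec:lamperti}.
Set
\[
F(x):=\int_0^x\frac{dz}{\sigma(z)},\quad
\bt:=\frac b\sigma\circ F^{-1},\quad
Y^H:=F(X^H),\quad y_0:=F(x_0),\quad \YY:=F(1).
\]
The function $\bt$ and its derivative $\bt'=(b'-b\sigma'/\sigma)\circ F^{-1}$
are bounded. For $\lambda>0$, let
\begin{equation}\label{eq:constants}
\mu:=|\bt|_\infty,\quad L:=|\bt'|_\infty,\quad
R:=\sqrt{2\lambda+\mu^2}-\mu,\quad K:=\sqrt{2\lambda+\mu^2}+\mu.
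\end{equation}

Here is the theorem of Richard and Talay.

\begin{theorem}[{\cite[Theorem 5.2]{RT}}]\label{th:RT}
Assume \textup{(H1)--(H2)}. Let $x_0<1$, $H\in(\frac14,1)$ and
$\lt:=\lambda-L>0$. For $p\ge1$ set
\[
\M_p:=\sup_{s\ge0}\Big(e^{-\frac12\lt ps}\,\EE\,e^{-pR|\YY-Y^H_s|}\Big).
\]
Then
\[
\big|\EE\,e^{-\lambda\tau^H}-\EE\,e^{-\lambda\tau^{1/2}}\big|
\le C_H\,|H-\tfrac12|\,\frac{(1+\lambda)^2}{1\wedge\lt^3}
\Big(\M_1+\M_2^{(H\wedge\frac12)/6}+\M_4^{(H\wedge\frac12)/12}\Big).
\]
\end{theorem}

We shall prove the following stronger statement.

\begin{theorem}\label{th:main}
Assume \textup{(H1)--(H2)}. Let $x_0<1$, $H\in(0,1)$ and $\lambda>0$. Set
\[
\kappa:=1\vee\frac1{2H},\qquad
\Nr:=\sup_{s\ge0}\Big(e^{-\lambda s}\,\EE\,e^{-2R|\YY-Y^H_s|}\Big).
\]
Then
\begin{equation}\label{eq:main}
\big|\EE\,e^{-\lambda\tau^H}-\EE\,e^{-\lambda\tau^{1/2}}\big|
\le C_H\,|H-\tfrac12|\,\frac{(1+\lambda)^{\kappa-\frac12}}{1\wedge\lambda^2}\,
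\sqrt{\Nr}.
\end{equation}
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{th:main} implies Theorem~\ref{th:RT}]
For $H>\frac14$ we have $\kappa-\frac12<\frac32$. Since $0<\lt\le\lambda$, we
also have $1\wedge\lambda^2\ge1\wedge\lt^3$ and $\Nr\le\M_2\le1$. The last two
inequalities give $\sqrt{\Nr}\le\M_2^{(H\wedge\frac12)/6}$.
\end{proof}

In~\cite[Proposition~5.3]{RT} the theorem is supplemented by an explicit bound
on $\M_p$. Its counterpart for $\Nr$ is proved in Appendix~\ref{app:decay}.

\begin{proposition}\label{prop:decay}
In the setting of Theorem~\ref{th:main}, with $m:=|\YY-y_0|$,
\[
\Nr\le e^{-mR/2}+\exp\Big(-\big(\tfrac18\,m^2\lambda^{2H}\big)^{\frac1{1+2H}}\Big).
\]
\end{proposition}

\section{The Lamperti process and a coupling with Brownian motion}
\label{sec:prelim}

From now on we fix $\gamma\in(0,\frac14)$ and take $H\in[2\gamma,1-2\gamma]$.
The constants $C_H$ below depend on $H$ only through $\gamma$, which gives their
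local boundedness.

We also assume $\sigma>0$, so that $y_0<\YY$. This is no restriction: replacing
$(\sigma,B^H)$ by $(-\sigma,-B^H)$ changes the signs of $F$, $Y^H$, $y_0$ and
$\YY$, and leaves the statements of Section~\ref{sec:main} unchanged.

\subsection{The Lamperti process}\label{subsec:lamperti}

As in~\cite{RT}, the integral in~\eqref{eq:sde} is a Young integral for
$H>\frac12$ and a Stratonovich integral for $H=\frac12$. For $H<\frac12$ the
solution is given by the formula of Doss and Sussmann~\cite{Doss,Sussmann}:
$X^H_t=\alpha(B^H_t,\zeta_t)$, where
\[
\partial_x\alpha(x,z)=\sigma(\alpha(x,z)),\quad \alpha(0,z)=z,\qquad
\dot\zeta_t=\frac{b(\alpha(B^H_t,\zeta_t))}{\partial_z\alpha(B^H_t,\zeta_t)},
\quad\zeta_0=x_0.
\]
For $\frac14<H<\frac12$ this is the Stratonovich solution of~\cite{ALN}, which is
the one considered in~\cite{RT}. For $H\le\frac14$ we take the formula as the
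definition.

\begin{lemma}\label{lem:lamperti}
One has $\tau^H=\inf\{t\ge0:Y^H_t=\YY\}$ and
\begin{equation}\label{eq:lamperti}
Y^H_t=y_0+B^H_t+\int_0^t\bt(Y^H_s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $F$ is a bijection of $\R$. For $H\ge\frac12$,
\eqref{eq:lamperti} is the chain rule. For $H<\frac12$, note that
$F(\alpha(x,z))=x+F(z)$, and hence
$\partial_z\alpha(x,z)=\sigma(\alpha(x,z))/\sigma(z)$. Thus
$Y^H_t=B^H_t+F(\zeta_t)$ and
$\frac d{dt}F(\zeta_t)=(b/\sigma)(X^H_t)=\bt(Y^H_t)$.
\end{proof}

Since $\bt$ is Lipschitz, Picard iteration in~\eqref{eq:lamperti} expresses $Y^H$
as a measurable non-anticipating function of $B^H$. We are therefore free to
choose the realization of $B^H$.

\subsection{A Gaussian maximal inequality}

The next lemma is a classical consequence of dyadic chaining.

\begin{lemma}\label{lem:gauss}
Let $(U_t)_{t\in[0,1]}$ be a continuous centred Gaussian process with $U_0=0$
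and $\|U_t-U_s\|_2\le|t-s|^\gamma$. For each $q>0$, $\EE\,e^{qU^*_1}$ is bounded
by a constant depending only on $q$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\xi_n:=\max_{0\le k<2^n}|U_{(k+1)2^{-n}}-U_{k2^{-n}}|$. Expanding $t$ in
base two gives $U^*_1\le\sum_{n\ge0}\xi_n$. Put $\theta:=2^{-\gamma}$ and
$p_n:=(1-\theta)\theta^n$, so that $\sum_np_n=1$. Each of the $2^n$ increments in
$\xi_n$ has standard deviation at most $\theta^n$, whence
$\EE\,e^{q\xi_n/p_n}\le2^{n+1}A$ with $A:=\exp\frac{q^2}{2(1-\theta)^2}$. By
H\"older's inequality and monotone convergence,
\[
\EE\,e^{qU^*_1}\le\prod_{n\ge0}\big(2^{n+1}A\big)^{p_n}=2^{1/(1-\theta)}A.\qedhere
\]
\end{proof}

\subsection{The coupling}\label{subsec:coupling}

Let $\BB$ be a two-sided Brownian motion with $\BB_0=0$, and let
$(\mathcal F_t)_{t\ge0}$ be the usual augmentation of the filtration generated by
$(\BB_u)_{-\infty<u\le t}$. Then $(\BB_t)_{t\ge0}$ is an
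$(\mathcal F_t)$-Brownian motion. By~\cite{MVN}, the continuous version of
\begin{equation}\label{eq:mvn}
B^H_t:=\frac1{c_H}\Big(\int_{-\infty}^0
\big((t-u)^{H-\frac12}-(-u)^{H-\frac12}\big)\,d\BB_u
+\int_0^t(t-u)^{H-\frac12}\,d\BB_u\Big)
\end{equation}
is a fractional Brownian motion when $c_H>0$ is chosen so that $\|B^H_1\|_2=1$,
that is,
\[
c_H^2=\frac1{2H}+(H-\tfrac12)^2J_H,\qquad
J_H:=\int_0^\infty\Big(\int_x^{x+1}v^{H-\frac32}\,dv\Big)^2dx.
\]
This process is $(\mathcal F_t)$-adapted, and $B^{1/2}=\BB$ on $\R_+$. Note that
$J_H\le C_H$. Indeed, $v^{H-3/2}\le v^{2\gamma-3/2}+v^{-2\gamma-1/2}$, so the
inner integral is $O(x^{2\gamma-1/2})$ at $0$ and $O(x^{-2\gamma-1/2})$ at
infinity.

\begin{lemma}\label{lem:coupling}
The process $\Delta:=B^H-\BB$ satisfies
$\|\Delta^*_T\|_4\le C_H\,|H-\frac12|\,(1+T)$ for all $T\ge0$.
\end{lemma}

\begin{proof}
We may suppose $\varepsilon:=|H-\frac12|>0$. Let $s\ge0$ and $0<h\le1$.
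By~\eqref{eq:mvn}, the covariance of $B^H_{s+h}-B^H_s$ and $\BB_{s+h}-\BB_s$ is
$r\,h^{H+1/2}$, where $r:=1/((H+\frac12)c_H)$. Hence
\[
\|\Delta_{s+h}-\Delta_s\|_2^2=\big(h^H-h^{1/2}\big)^2+2(1-r)\,h^{H+1/2}.
\]
The mean value theorem gives
$|h^H-h^{1/2}|\le\varepsilon h^{2\gamma}|\log h|\le\varepsilon h^\gamma/\gamma$.
Moreover, since $(H+\frac12)^2=2H+\varepsilon^2$,
\[
r^{-2}=1+\varepsilon^2\Big(\frac1{2H}+(H+\tfrac12)^2J_H\Big),
\qquad\text{so that}\qquad 0\le1-r\le r^{-2}-1\le C_H\,\varepsilon^2.
\]
Consequently
\begin{equation}\label{eq:increments}
\|\Delta_{s+h}-\Delta_s\|_2\le C_H\,\varepsilon\,h^\gamma.
\end{equation}
For each integer $n\ge0$, Lemma~\ref{lem:gauss} applied to
$U_t=(\Delta_{n+t}-\Delta_n)/(C_H\varepsilon)$ shows that
$\sup_{0\le t\le1}|\Delta_{n+t}-\Delta_n|$ has $L^4$ norm at most
$C_H\varepsilon$. Summing over $0\le n\le T$ proves the lemma.
\end{proof}

\section{Sensitivity of the Laplace transform: Proof of Theorem~\ref{th:main}}
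\label{sec:proof}

Subsection~\ref{subsec:w} introduces the test function.
Subsection~\ref{subsec:error} bounds the effect of an arbitrary continuous
adapted perturbation of the Brownian noise. Subsection~\ref{subsec:end} evaluates
this bound for the perturbation $B^H-\BB$.

\subsection{The test function}\label{subsec:w}

We use the increasing solution of the differential equation associated with the
Brownian model, on the whole real line. It is constructed in
Appendix~\ref{app:w}.

\begin{lemma}\label{lem:w}
For each $\lambda>0$ there is a positive function $w\in\mathcal C^2(\R)$ such
that
\[
\tfrac12w''+\bt\,w'=\lambda w,\qquad w(\YY)=1,\qquad R\le\frac{w'}w\le K.
\]
\end{lemma}

Integrating the bounds on $w'/w$ gives $w(y)\le e^{-R|\YY-y|}$ for $y\le\YY$, and
$w(z)\le e^{K|z-y|}w(y)$ for all $y,z$. Therefore, if $y\le\YY$ and
$|z-y|\le1/K$, then
\begin{equation}\label{eq:w}
0<w(z)\le3\,e^{-R|\YY-y|},\qquad 0<w'(z)\le3K\,e^{-R|\YY-y|}.
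\end{equation}

\subsection{An error bound for adapted perturbations}\label{subsec:error}

\begin{proposition}\label{prop:stability}
Let $\Delta$ be any continuous $(\mathcal F_t)$-adapted process with
$\Delta_0=0$. Let $Y$ solve
\[
Y_t=y_0+\BB_t+\Delta_t+\int_0^t\bt(Y_s)\,ds,
\]
and let $\tau:=\inf\{t\ge0:Y_t=\YY\}$. Set $G_t:=e^{-R|\YY-Y_t|}$ and
$V_t:=e^{-\lambda t}G_t\,\Delta^*_t$. Then
\begin{equation}\label{eq:stability}
\big|\EE\,e^{-\lambda\tau}-w(y_0)\big|
\le3K\,\EE\Big[\sup_{t\ge0}V_t+L\int_0^\infty V_t\,dt\Big].
\end{equation}
\end{proposition}

\begin{proof}
Consider the It\^o process and the stopping time
\[
Z_t:=Y_t-\Delta_t=y_0+\BB_t+\int_0^t\bt(Y_s)\,ds,\qquad
\rho:=\tau\wedge\inf\{t\ge0:|\Delta_t|=1/K\}.
\]
For finite $t\le\rho$ and $z$ between $Y_t$ and $Z_t$, \eqref{eq:w} gives
\begin{equation}\label{eq:local}
0<w(z)\le3G_t\le3,\qquad 0<w'(z)\le3KG_t\le3K.
\end{equation}
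We compare both $w(y_0)$ and $e^{-\lambda\tau}$ with the random variable $Q$
equal to $e^{-\lambda\rho}w(Z_\rho)$ on $\{\rho<\infty\}$ and to $0$ otherwise.

\medskip
\noindent\emph{Step 1: Comparison with $w(y_0)$.}
It\^o's formula and the equation for $w$ yield
\[
d\big(e^{-\lambda t}w(Z_t)\big)
=e^{-\lambda t}w'(Z_t)\Big(d\BB_t+\big(\bt(Y_t)-\bt(Z_t)\big)\,dt\Big).
\]
Integrate up to $T\wedge\rho$ and take expectations. By~\eqref{eq:local}, the
stochastic integral is centred, and dominated convergence applies as
$T\to\infty$. Since $|\bt(Y_t)-\bt(Z_t)|\le L|\Delta_t|$, we obtain
\begin{equation}\label{eq:step1}
|\EE\,Q-w(y_0)|\le3KL\;\EE\int_0^\infty V_t\,dt.
\end{equation}

\noindent\emph{Step 2: Comparison with $e^{-\lambda\tau}$.}
We claim that, path by path,
\begin{equation}\label{eq:step2}
|e^{-\lambda\tau}-Q|\le3K\sup_{t\ge0}V_t.
\end{equation}
\begin{itemize}
\item If $\rho=\infty$, then $e^{-\lambda\tau}=Q=0$.
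\item If $\rho=\tau<\infty$, then $w(Y_\tau)=1$, and~\eqref{eq:local} gives
$|e^{-\lambda\tau}-Q|=e^{-\lambda\tau}|w(Y_\tau)-w(Z_\tau)|\le3KV_\tau$.
\item If $\rho<\tau$, then $K\Delta^*_t\ge1$ for all $t\ge\rho$. Hence
$Q\le3e^{-\lambda\rho}G_\rho\le3KV_\rho$. Likewise, either $\tau=\infty$ or
$e^{-\lambda\tau}=e^{-\lambda\tau}G_\tau\le KV_\tau$. So $Q$ and
$e^{-\lambda\tau}$ both lie between $0$ and $3K\sup_tV_t$.
\end{itemize}
Taking expectations in~\eqref{eq:step2} and adding~\eqref{eq:step1}
gives~\eqref{eq:stability}.
\end{proof}

\subsection{Estimate on the error}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With $\Delta=0$, Proposition~\ref{prop:stability} reduces to the classical
identity $w(y_0)=\EE\,e^{-\lambda\tau^{1/2}}$. Now take $\Delta=B^H-\BB$ as in
Subsection~\ref{subsec:coupling}, so that $Y=Y^H$ and $\tau=\tau^H$. Cutting
$\R_+$ into intervals of length $\eta:=(1+\lambda)^{-\kappa}\le1$, we deduce
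from~\eqref{eq:stability} that
\begin{equation}\label{eq:blocks}
\big|\EE\,e^{-\lambda\tau^H}-\EE\,e^{-\lambda\tau^{1/2}}\big|
\le3K(1+L)\sum_{k\ge0}\EE\sup_{t\in[k\eta,(k+1)\eta]}V_t.
\end{equation}

Since $R\le\sqrt{2\lambda}$ and $\kappa H\ge\frac12$, we have
$R\eta\le R\eta^H\le\sqrt2$. Fix $s\ge0$ and set
$U_u:=\eta^{-H}(B^H_{s+\eta u}-B^H_s)$ for $u\in[0,1]$. This fractional Brownian
motion satisfies the hypothesis of Lemma~\ref{lem:gauss}. For
$t\in[s,s+\eta]$, \eqref{eq:lamperti} gives
$|Y_t-Y_s|\le\mu\eta+\eta^HU^*_1$, and thus
\[
V_t\le e^{-\lambda s}\,G_s\;e^{\sqrt2(\mu+U^*_1)}\,\Delta^*_{s+1}.
\]
Apply H\"older's inequality with exponents $2,4,4$ to the three random factors.
The definition of $\Nr$ gives $\|G_s\|_2\le e^{\lambda s/2}\sqrt{\Nr}$, and
Lemmas~\ref{lem:gauss} and~\ref{lem:coupling} bound the other two norms. We get
\begin{equation}\label{eq:oneblock}
\EE\sup_{t\in[s,s+\eta]}V_t
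\le C_H\,|H-\tfrac12|\,\sqrt{\Nr}\,(1+s)\,e^{-\lambda s/2}.
\end{equation}
Finally, $\kappa\ge1$ ensures that $\lambda\eta\le1$, so
\begin{equation}\label{eq:sum}
\sum_{k\ge0}(1+k\eta)\,e^{-\lambda k\eta/2}
\le\frac2\eta\int_0^\infty(1+s)\,e^{-\lambda s/2}\,ds
\le\frac{8(1+\lambda)^{\kappa+1}}{\lambda^2}
\le\frac{32(1+\lambda)^{\kappa-1}}{1\wedge\lambda^2}.
\end{equation}
As $K\le(\sqrt2+2\mu)\sqrt{1+\lambda}$, inequality~\eqref{eq:main} follows
from~\eqref{eq:blocks}, \eqref{eq:oneblock} and~\eqref{eq:sum}.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

Proposition~\ref{prop:stability} requires only that the perturbation be
continuous and adapted. The fractional noise enters afterwards, through the size
of $B^H-\BB$ and the oscillations of $B^H$ on short intervals. The same scheme is
thus available for other noises that admit a close non-anticipating coupling with
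Brownian motion. No condition $\lambda>L$ arises because $Y$ and $Z$ have the same
drift, so that no Gronwall factor $e^{Lt}$ has to be absorbed.

The method has two limits. The bound~\eqref{eq:main} is not uniform as
$\lambda\to0$; uniform bounds under further hypotheses are the subject
of~\cite[Section~6]{RT}, and we do not address them. Also, the reference noise
must be Brownian for It\^o's formula to apply. The argument therefore gives no
bound of order $|H-H'|$ when $H$ and $H'$ lie on the same side of $\frac12$.

\appendix

\section{Construction of the test function (Proof of Lemma~\ref{lem:w})}
\label{app:w}

We use the classical Riccati substitution. It suffices to find a solution
$g:\R\to[R,K]$ of
\[
g'(y)=f(y,g(y)),\qquad f(y,x):=2\lambda-2\bt(y)\,x-x^2,
\]
for then $w(y):=\exp\int_\YY^yg(z)\,dz$ has the required properties. Since
$R^2+2\mu R=2\lambda=K^2-2\mu K$,
\[
f(y,R)=2R\big(\mu-\bt(y)\big)\ge0,\qquad f(y,K)=-2K\big(\mu+\bt(y)\big)\le0.
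\]
By the comparison principle for scalar differential equations, the solution $g_n$
with $g_n(-n)=R$ stays in $[R,K]$, and hence exists on $[-n,\infty)$. As
$g_{n+1}(-n)\ge R=g_n(-n)$, the same principle gives $g_{n+1}\ge g_n$ there. The
pointwise limit $g$ takes values in $[R,K]$. It solves the equation on $\R$, by
dominated convergence in the integral form of the equation. \qed

\section{Proof of Proposition~\ref{prop:decay}}\label{app:decay}

Let $G_s:=e^{-R|\YY-Y^H_s|}\le1$, and note that $\mu R\le\lambda$. On the event
$\{B^H_s\le m/2\}$, equation~\eqref{eq:lamperti} gives
$\YY-Y^H_s\ge m/2-\mu s$, so $G_s^2\le G_s\le e^{\lambda s-mR/2}$. This settles
the case $s=0$. For $s>0$, the Gaussian tail bound on the complementary event
gives
\[
e^{-\lambda s}\,\EE\,G_s^2
\le e^{-mR/2}+\exp\Big(-\lambda s-\frac{m^2}{8s^{2H}}\Big).
\]
For $x,y>0$ we have $x+y\ge x\vee y\ge(x^{2H}y)^{1/(1+2H)}$. Taking
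$x=\lambda s$ and $y=m^2/(8s^{2H})$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ALN} E.~Al\`os, J.~A. Le\'on and D.~Nualart.
Stochastic Stratonovich calculus for fractional Brownian motion with Hurst
parameter less than $1/2$. \emph{Taiwanese J. Math.} 5 (2001), 609--632.

\bibitem{BDR} K.~Bisewski, K.~D\k{e}bicki and T.~Rolski.
Derivatives of sup-functionals of fractional Brownian motion evaluated at
$H=1/2$. arXiv:2110.08788.

\bibitem{BGG} B.~Bouchard, S.~Geiss and E.~Gobet.
First time to exit of a continuous It\^o process: general moment estimates and
$L_1$-convergence rate for discrete time approximations.
\emph{Bernoulli} 23 (2017), 1631--1662.

\bibitem{DN} L.~Decreusefond and D.~Nualart.
Hitting times for Gaussian processes. \emph{Ann. Probab.} 36 (2008), 319--330.

\bibitem{DW} M.~Delorme and K.~J. Wiese.
Maximum of a fractional Brownian motion: analytic results from perturbation
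theory. \emph{Phys. Rev. Lett.} 115 (2015), 210601.

\bibitem{Dok1} N.~Dokuchaev.
On first exit times for homogeneous diffusion processes.
\emph{Theory Probab. Appl.} 31 (1987), 497--498.

\bibitem{Dok2} N.~Dokuchaev.
Estimates for distances between first exit times via parabolic equations in
unbounded cylinders. \emph{Probab. Theory Related Fields} 129 (2004), 290--314.

\bibitem{Doss} H.~Doss.
Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
\emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{Gordin} M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{HR} E.~M. Haress and A.~Richard.
Long time Hurst regularity of fractional SDEs and their ergodic means.
arXiv:2206.06648.

\bibitem{MVN} B.~B. Mandelbrot and J.~W. Van Ness.
Fractional Brownian motions, fractional noises and applications.
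\emph{SIAM Rev.} 10 (1968), 422--437.

\bibitem{Molchan} G.~M. Molchan.
Maximum of a fractional Brownian motion: probabilities of small values.
\emph{Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{RT} A.~Richard and D.~Talay.
Lipschitz continuity in the Hurst parameter of functionals of stochastic
differential equations driven by a fractional Brownian motion. arXiv:1605.03475.

\bibitem{RT2} A.~Richard and D.~Talay.
Noise sensitivity of functionals of fractional Brownian motion driven stochastic
differential equations: results and perspectives. arXiv:1702.03796.

\bibitem{Sussmann} H.~J. Sussmann.
On the gap between deterministic and stochastic ordinary differential equations.
\emph{Ann. Probab.} 6 (1978), 19--41.

\end{thebibliography}

\end{document}
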